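\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\epf}{\hfill$\Box$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spectral inclusion for non-selfadjoint Sturm--Liouville problems in Sims Case I: where it holds and where it fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study interval truncation of a non-selfadjoint Sturm--Liouville operator in Sims Case I, with no asymptotic hypotheses on the coefficients or the solutions. In the component of the Fredholm domain containing the Sims half-plane, every eigenvalue is approximated with at least its multiplicity, and the Brown--Marletta test for spurious eigenvalues is always valid. If the resolvent is compact, there is asymptotically at most one spurious eigenvalue. In the other components inclusion and the test can both fail: we construct a smooth bounded potential with an isolated simple eigenvalue which a sequence of Dirichlet truncations does not see. The construction also gives a bounded potential on the half-line with a disc of eigenvalues.
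\end{abstract}

\noindent{\sc AMS(MOS) Subject classifications:} 34L, 34B20, 47A10, 65L15

\section{Introduction}
A singular Sturm--Liouville problem is usually solved numerically by replacing it with regular problems on expanding intervals. One then wants every true eigenvalue to be approximated ({\em spectral inclusion}) and, in addition, no false limits to appear ({\em spectral exactness}). For selfadjoint problems these matters are well understood; see Bailey, Everitt, Weidmann and Zettl \cite{BEWZ} and Stolz and Weidmann \cite{SW}.

For complex coefficients, Brown and Marletta \cite{BM} proved inclusion and exactness in Cases II and III of the classification of Sims \cite{Sims,BEMP}. For Case I they gave an inclusion theorem and a test for spurious eigenvalues, based on changing the boundary condition at the regular endpoint. Both assume uniform convergence of the Titchmarsh--Weyl functions near the point in question. They verify this when the square integrable solution is uniformly dominated by a second solution.

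Later results also exclude part of the plane or restrict the coefficients. B\"ogli \cite{Bog} proved local exactness outside the limiting essential spectrum of the approximating sequence. B\"ogli, Marletta and Tretter \cite[Theorem 7.1]{BMT} showed, for elliptic operators with bounded coefficients, that Dirichlet truncation approximates the isolated eigenvalues {\em outside the essential numerical range}. B\"ogli, Siegl and Tretter \cite{BST} proved exactness for Schr\"odinger operators whose potentials grow at infinity and satisfy regularity conditions. Marletta and Naboko \cite{MN}, and recently Colbrook and Marletta \cite{CM}, proved inclusion, even of the essential spectrum, for dissipative perturbations of selfadjoint operators which are small at infinity.

It is natural to ask whether, in Case I, any extra hypothesis is needed. Is every isolated eigenvalue approximated, even inside the essential numerical range? Is the test of \cite{BM} always reliable?

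The answer depends on the component of the complement of the essential spectrum. In the component containing the Sims half-plane, both answers are yes (Theorem \ref{t:main}). When the resolvent is compact this component is the whole plane, and we obtain a Case I counterpart of the theorem of \cite{BM} for Cases II and III (Theorem \ref{t:compact}). In the other components both answers are no, even for $-y''+qy$ with $q$ smooth and bounded and with Dirichlet conditions (Theorem \ref{t:sharp}). For bounded $q$, however, Dirichlet and Neumann truncations together detect every isolated eigenvalue (Theorem \ref{t:two}). We do not consider approximation of the essential spectrum.

The closest precedent for the positive results is due to Beckermann \cite{Beck}. For bounded complex Jacobi matrices he proved that the approximants of the Weyl function converge in capacity in the unbounded component of the resolvent set. The use of normal families in Section \ref{s:pos} follows his idea. The counterexamples need a different method, which is developed in Section \ref{s:con}.

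\section{A review of Sims Case I}
Let
\[ \mathcal{M}y=\frac1w\,[-(py')'+qy]\qquad\mbox{on }[a,b), \]
where $w>0$ and $p\ne0$ a.e., and $w,1/p,q\in L^1_{loc}[a,b)$. As in \cite{BEMP,BM}, we fix $\eta\in\Rr$ and $K,\alpha\in\Cc$ such that
\[ \Re[e^{i\eta}(rp+q/w-K)]\ge0\ \mbox{ a.e., for all }r>0,\qquad
\Re[e^{i\eta}\cos\alpha\,\overline{\sin\alpha}]\le0 . \]
The Sims half-plane is $\Lambda=\{\lambda:\Re[e^{i\eta}(\lambda-K)]<0\}$. We assume Case I: for one, and hence every, $\lambda$, not all solutions of $\mathcal{M}y=\lambda y$ lie in $L^2_w[a,b)$. Put
\[ U_1(y)=y(a)\cos\alpha+py'(a)\sin\alpha,\qquad U_2(y)=y(a)\sin\alpha-py'(a)\cos\alpha . \]
Let $M$ and $L$ be the restrictions of the maximal operator given by $U_1=0$ and by $U_2=0$ respectively. Let $\theta_\lambda$ and $\phi_\lambda$ be the solutions with $(U_1,U_2)=(1,0)$ and $(0,1)$ respectively. With $[f,g]=p(fg'-f'g)$ we have $[\phi_\lambda,\theta_\lambda]=1$. Solutions at two values of the parameter satisfy
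\begin{equation}\label{lag} [y_\lambda,y_z]'=(\lambda-z)\,w\,y_\lambda y_z . \end{equation}

We take the following from \cite{BEMP}. The half-plane $\Lambda$ lies in the resolvent set $\rho(M)$. For $\lambda\in\Lambda$ the resolvent $R(\lambda)=(M-\lambda)^{-1}$ has norm at most $1/\mathrm{dist}(\lambda,\partial\Lambda)$, and there is a unique solution $\psi_\lambda=\theta_\lambda+m(\lambda)\phi_\lambda$ in $L^2_w$.

The formula
\begin{equation}\label{psi} \psi_\lambda=\psi_z+(\lambda-z)R(\lambda)\psi_z \end{equation}
extends $\psi$ and $m$ holomorphically to $\rho(M)$, and by uniqueness it holds for all $\lambda,z\in\rho(M)$. For such $\lambda$ we have $\phi_\lambda\notin L^2_w$ and
\begin{equation}\label{green}
(R(\lambda)f)(x)=-\psi_\lambda(x)\int_a^x\phi_\lambda fw-\phi_\lambda(x)\int_x^b\psi_\lambda fw .
\end{equation}
Applying $U_2$ to (\ref{psi}) gives the case $x=a$ of
\begin{equation}\label{tail} [\psi_\lambda,\psi_z](x)=(z-\lambda)\int_x^b\psi_\lambda\psi_zw , \end{equation}
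and (\ref{lag}) gives the general case.

Let $\sigma_e(M)$ be the set of $\lambda$ for which $M-\lambda$ is not Fredholm. We call the component of $\Cc\setminus\sigma_e(M)$ containing $\Lambda$ the {\em principal component}. In any component $\Omega$ which meets $\rho(M)$ the resolvent is meromorphic, and the spectrum is a discrete set of eigenvalues of finite multiplicity \cite[Chapter IV, \S5]{Kato}. We write $\#(T,B)$ for the number of eigenvalues of $T$ in $B$, counted with algebraic multiplicity.

\begin{lemma}\label{l:mult}
In such a component, the eigenvalues of $M$ are the poles of $m$ and those of $L$ are the zeros of $m$, with multiplicities equal to orders. In the principal component $m\not\equiv0$.
\end{lemma}
\pf Let $\mu\in\Omega$, and let $\nu\ge0$ be the least integer for which $u_\lambda=(\lambda-\mu)^\nu\psi_\lambda$ is holomorphic at $\mu$. Then $u_\mu\neq0$, and the Taylor coefficients of $u_\lambda$ form a Jordan chain of the maximal operator. As we are in Case I, they span its root space. So the multiplicities for $M$ and $L$ are the orders of vanishing of $U_1(u_\lambda)=(\lambda-\mu)^\nu$ and $U_2(u_\lambda)=(\lambda-\mu)^\nu m(\lambda)$. These do not both vanish at $\mu$, and the first assertion follows.

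Suppose $m\equiv0$ in $\Lambda$. By (\ref{psi}), $\|\theta_\lambda\|$ is bounded on a sector in $\Lambda$. For bounded $f$ of compact support, $\int\theta_\lambda fw$ is entire of order at most $1/2$ and is bounded on that sector. By the Phragm\'en--Lindel\"of theorem it is constant. Thus $\theta_\lambda$ is independent of $\lambda$, which is absurd. \epf

Now let $b_n\nearrow b$. The operators $M_n$ and $L_n$ on $[a,b_n]$ have the same conditions at $a$ as $M$ and $L$, together with
\begin{equation}\label{bc} y(b_n)\cos\beta_n+py'(b_n)\sin\beta_n=0 . \end{equation}
We define $m_n(\lambda)$ by requiring $\theta_\lambda+m_n(\lambda)\phi_\lambda$ to satisfy (\ref{bc}). A point $z\in\rho(M)$ is a {\em point of stability} if $(M_n-z)^{-1}$ exists and is uniformly bounded for large $n$. The conditions (\ref{bc}) are {\em admissible} if $\Re[e^{i\eta}\cos\beta_n\overline{\sin\beta_n}]\ge0$. Dirichlet and Neumann conditions are always admissible. For admissible conditions, integration by parts shows that the numerical range of $M_n$ misses $\Lambda$, so every point of $\Lambda$ is a point of stability.

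\section{Spectral inclusion and the test for spectral exactness}\label{s:pos}
We first show that stability at one point forces convergence of the $m$-functions almost everywhere in the component, along subsequences. The spectral consequences then follow from the argument principle.

\subsection{Convergence of the $m$-functions}
Let $1_n$ be the indicator function of $[a,b_n]$. Let $\|\cdot\|_n$ and $\|\cdot\|_n^+$ be the $L^2_w$ norms on $[a,b_n]$ and $[b_n,b)$. Fix $z\in\rho(M)$ and put
\[ N_n=\|\phi_z\|_n,\qquad \varepsilon_n=m_n(z)-m(z). \]
On $[a,b_n]^2$ the kernel of $(M_n-z)^{-1}$ is that of $R(z)$ minus $\varepsilon_n\phi_z(x)\phi_z(t)$. Hence $z$ is a point of stability if and only if $\varepsilon_nN_n^2$ is bounded for large $n$.

Suppose this is so. With $\chi_n=\psi_z+\varepsilon_n\phi_z$, condition (\ref{bc}) reads $[y,\chi_n](b_n)=0$. The eigenvalues of $M_n$ and $L_n$, with multiplicities, are the zeros of
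\[ \Delta_n(\lambda)=[\phi_\lambda,\chi_n](b_n)\qquad\mbox{and}\qquad[\theta_\lambda,\chi_n](b_n)=-m_n(\lambda)\Delta_n(\lambda) \]
respectively. Define
\[ D_n(\lambda)=\Delta_n(\lambda)\,[\phi_z,\psi_\lambda](b_n),\qquad\mbox{so that }D_n(z)=1 . \]

\begin{lemma}\label{l:key}
Let $z$ be a point of stability. On each compact subset of $\rho(M)$ there is a constant $C$ such that, for large $n$,
\[ |D_n(\lambda)|\le C,\qquad |D_n(\lambda)|\,|m_n(\lambda)-m(\lambda)|\le C\|\phi_\lambda\|_n^{-2}. \]
\end{lemma}
\pf Applying (\ref{green}) to $1_n\overline{\phi_\lambda}$ gives the Hardy-type inequality (cf.\ \cite{CE})
\begin{equation}\label{hardy} \|\phi_\lambda\|_n\|\psi_\lambda\|_n^+\le\|R(\lambda)\| . \end{equation}
From (\ref{green}) and (\ref{lag}),
\begin{equation}\label{id}
(z-\lambda)R(\lambda)(1_n\phi_z)=\phi_z-[\phi_z,\psi_\lambda](b_n)\,\phi_\lambda\qquad\mbox{on }[a,b_n].
\end{equation}
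Put $F_n=\|\phi_\lambda\|_n$. With all brackets evaluated at $b_n$, we obtain
\[ |[\phi_z,\psi_\lambda]|\le\frac{CN_n}{F_n},\quad |[\phi_\lambda,\psi_z]|\le\frac{CF_n}{N_n},\quad
|[\phi_\lambda,\phi_z]|\le CF_nN_n,\quad |[\psi_\lambda,\psi_z]|\le\frac{C}{F_nN_n}. \]
The first two bounds come from (\ref{id}) and from (\ref{id}) with $\lambda$ and $z$ interchanged. The third comes from (\ref{lag}), and the fourth from (\ref{tail}) and (\ref{hardy}). Since $|\varepsilon_n|\le CN_n^{-2}$, it follows that $|\Delta_n|\le CF_n/N_n$ and $|[\psi_\lambda,\chi_n]|\le C/(F_nN_n)$. Finally, $(m_n-m)\Delta_n=-[\psi_\lambda,\chi_n]$. Multiplying by $[\phi_z,\psi_\lambda]$ gives both estimates. \epf

\begin{theorem}\label{t:sub}
Let $\Omega$ be a component of $\Cc\setminus\sigma_e(M)$ containing a point of stability. Every subsequence of the truncations has a further subsequence with the following properties. There are a set $\Sigma$ without limit points in $\Omega$, and integers $d(\mu)\ge0$ vanishing for $\mu\in\Omega\setminus\Sigma$, such that:
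\begin{description}
\item[(a)] $m_n\to m$ locally uniformly in $\Omega\setminus\Sigma$;
\item[(b)] if $B$ is a sufficiently small disc centred at $\mu\in\Omega$, then $\#(M_n,B)=\#(M,B)+d(\mu)$ for all large $n$;
\item[(c)] if $m\not\equiv0$ in $\Omega$, then also $\#(L_n,B)=\#(L,B)+d(\mu)$ for all large $n$.
\end{description}
\end{theorem}
\pf By Lemma \ref{l:key} and Montel's theorem, we may assume that $D_n\to D$ locally uniformly on the connected set $\Omega\cap\rho(M)$. As $D(z)=1$, we have $D\not\equiv0$.

Let $\mu\in\Omega$ have multiplicity $\nu\ge0$ as an eigenvalue of $M$. Near $\mu$, the function $(\lambda-\mu)^\nu D_n$ is the product of $\Delta_n$ and a holomorphic function. By the maximum principle it converges uniformly near $\mu$. Thus $D$ is meromorphic in $\Omega$. Let $\Sigma$ consist of the zeros of $D$, the eigenvalues of $M$ in $\Omega$ and, if $m\not\equiv0$, the zeros of $m$. By Dini's theorem $\|\phi_\lambda\|_n\to\infty$ locally uniformly on $\rho(M)$, so Lemma \ref{l:key} gives (a).

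Let $B\subset\Omega$ be a closed disc centred at $\mu$ which contains no other point of $\Sigma$. By Hurwitz's theorem, the zeros of $\Delta_n$ in $B$ tend to $\mu$, and eventually there are at most $\nu+\operatorname{ord}_\mu D$ of them. After a diagonal selection over the countable set $\Sigma$, their number is eventually a constant $\nu+d(\mu)$, where
\begin{equation}\label{dbound} d(\mu)\le\operatorname{ord}_\mu D . \end{equation}
If $m\equiv0$, then $\nu=0$ and so $d(\mu)\ge0$. Otherwise $m_n$ and $m$ eventually have the same winding number on $\partial B$. By Lemma \ref{l:mult} this means that
\[ \#(L_n,B)-\#(M_n,B)=\#(L,B)-\#(M,B), \]
which is (c). One of $\#(M,B)$ and $\#(L,B)$ is zero, so again $d(\mu)\ge0$. \epf

\subsection{The principal component}
In the next theorem eigenvalues are repeated according to multiplicity.

\begin{theorem}\label{t:main} (Spectral inclusion and the test for exactness in Case I)
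Let the conditions (\ref{bc}) be admissible and let $\Omega$ be the principal component.
\begin{description}
\item[(a)] If $\mu\in\Omega$ is an eigenvalue of $M$ of multiplicity $\nu$, then every neighbourhood of $\mu$ contains at least $\nu$ eigenvalues of $M_n$ for all large $n$.
\item[(b)] For compact $B\subset\Omega$, the numbers $\#(M_n,B)$ are bounded.
\item[(c)] For every continuous $f$ with compact support in $\Omega$,
\[ \sum_{\lambda\in\sigma(M_n)}f(\lambda)-\sum_{\lambda\in\sigma(L_n)}f(\lambda)\ \longrightarrow\
\sum_{\lambda\in\sigma(M)}f(\lambda)-\sum_{\lambda\in\sigma(L)}f(\lambda). \]
\item[(d)] If eigenvalues of a subsequence $M_{n_j}$ converge to $\mu\in\Omega\cap\rho(M)$, then eigenvalues of $L_{n_j}$ also converge to $\mu$.
\end{description}
\end{theorem}
\pf Theorem \ref{t:sub} applies, and $m\not\equiv0$ by Lemma \ref{l:mult}. If any assertion failed, it would fail along a subsequence and along all its further subsequences. This would contradict parts (b) and (c) of Theorem \ref{t:sub}. \epf

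Parts (a) and (d) are the inclusion theorem and the test of \cite[\S3]{BM}, with the convergence hypotheses removed. Part (c) says more. Since $M$ and $L$ have no common eigenvalue, the positive part of the limiting signed measure is exactly the eigenvalue counting measure of $M$ in $\Omega$. This remains true when spurious eigenvalues converge to a true one.

\subsection{Compact resolvent}
\begin{theorem}\label{t:compact}
Let $M$ have compact resolvent and let the conditions (\ref{bc}) be admissible. Then every eigenvalue of $M$ is approximated. For each disc $B$ whose boundary misses $\sigma(M)$, and all large $n$,
\[ \#(M,B)\le\#(M_n,B)\le\#(M,B)+1 . \]
If in addition $p=w=1$ and $|\eta|<\pi/2$, then $\#(M_n,B)=\#(M,B)$ for large $n$, so the truncation is spectrally exact.
\end{theorem}
\pf Here $\Omega=\Cc$. Take $z\in\Lambda$ and $\lambda\in\rho(M)$, and put $k_n=[\phi_z,\psi_\lambda](b_n)$ and $k_n'=[\phi_\lambda,\psi_z](b_n)$. The unit vectors $e_n=1_n\phi_z/N_n$ tend weakly to zero, and so do $1_n\phi_\lambda/\|\phi_\lambda\|_n$. By compactness and (\ref{id}),
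\[ \|\phi_z-k_n\phi_\lambda\|_n=o(N_n),\qquad\|\phi_\lambda-k_n'\phi_z\|_n=o(\|\phi_\lambda\|_n). \]
Hence $k_nk_n'\to1$, and
\[ D_n(\lambda)=k_nk_n'+(\lambda-z)\varepsilon_n\int_a^{b_n}k_n\phi_\lambda\phi_zw
=1+(\lambda-z)\varepsilon_n\int_a^{b_n}\phi_z^2w+o(1). \]
Every limit $D$ is therefore a polynomial of degree at most one. By (\ref{dbound}), $\sum_\mu d(\mu)\le1$, which proves the first part.

For the second part it is enough to show that $\varepsilon_nN_n^2\to0$, since then $D=1$. On $[a,b_n]$ let
\[ f_n=(M_n-z)^{-1}\overline{e_n}=R(z)\overline{e_n}-\varepsilon_nN_n^2e_n . \]
Integration by parts bounds $\cos\eta\,\|f_n'\|_n^2$, so $\sup|f_n|\le C$. Fix a small $t>0$. Let $\vartheta_n$ be translates of a smooth cutoff, equal to $1$ on $[a,b_n-t]$ and to $0$ near and beyond $b_n$. The functions $\vartheta_nf_n$ are bounded in the graph norm of $M$ and tend weakly to zero. By compactness they tend to zero in norm. Hence $\limsup\|f_n\|_n^2\le C^2t$ for every small $t$, and so $\|f_n\|_n\to0$. As $R(z)\overline{e_n}\to0$, the claim follows. \epf

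\subsection{The other components}
\begin{theorem}\label{t:two}
Let $p=w=1$ and let $q$ be bounded on $[0,\infty)$. Let $M_n^D$ and $M_n^N$ have Dirichlet and Neumann conditions at $b_n$. If $\mu\notin\sigma_e(M)$ is an isolated point of $\sigma(M)$, then
\[ \mathrm{dist}\big(\mu,\ \sigma(M_n^D)\cup\sigma(M_n^N)\big)\to0 . \]
\end{theorem}
\pf Take $z\in\rho(M)$ close to $\mu$. As $q$ is bounded, (\ref{hardy}) gives
\[ |\psi_z(b_n)|+|\psi_z'(b_n)|\le C\|\psi_z\|_n^+\le C'/N_n . \]
Since $[\phi_z,\psi_z]=1$, one of $|\phi_z(b_n)|$ and $|\phi_z'(b_n)|$ is at least $N_n/C'$. For the two boundary conditions, $\varepsilon_n$ is the value at $b_n$ of $-\psi_z/\phi_z$ and of $-\psi_z'/\phi_z'$. So for each $n$ one of them gives $|\varepsilon_n|N_n^2\le C'^2$. With these choices $z$ is a point of stability, and Theorem \ref{t:sub} applies. \epf

\section{Dirichlet solutions which decay for a disc of parameters}\label{s:con}
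To show that one sequence of truncations is not enough, we need the following building blocks. Let $y(x,\lambda)$ solve $-y''+Vy=\lambda y$ with $y(0)=0$ and $y'(0)=1$, and put $Y=(y,y')$.

\begin{theorem}\label{t:block}
There are constants $\delta,\rho,C>0$ with the following properties.
\begin{description}
\item[(a)] For each $\epsilon>0$ there are arbitrarily large $\ell$, and $V\in C_c^\infty(0,\ell)$ with $|V|\le C$, such that
\begin{equation}\label{decay} C^{-1}e^{-\delta x}\le|Y(x,0)|\le Ce^{-\delta x} \end{equation}
for $0\le x\le\ell$, and $|y(\ell,\lambda)|\le\epsilon|y'(\ell,\lambda)|$ for all $|\lambda|\le\rho$.
\item[(b)] There is $V\in C^\infty[0,\infty)$ with $|V|\le C$ such that (\ref{decay}) holds for all $x\ge0$, and $|Y(x,\lambda)|\le Ce^{-\delta x/2}$ for all $|\lambda|\le\rho$.
\end{description}
\end{theorem}

The proof occupies this section. We take an almost periodic-looking background in which the $\lambda$-derivative of the accumulated phase winds through all directions of the complex plane. A small perturbation then changes the reflection coefficient by a sum of approximate exponentials in $\lambda$, and we show that such sums can produce any small holomorphic function. The ingredients are classical: the Ermakov--Pinney substitution, adiabatic normal forms, the summation formulae of Lindel\"of and N\"orlund, representation by exponentials as in Leont'ev's theory, and Graves's iteration. We prove the versions we need.

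We first fix a large number $\tau$, and then a small $r>0$. Put
\[ \delta=r/1000,\qquad\kappa=\tau^{5/4}r,\qquad k=1+i\delta . \]
The letter $C_0$ denotes absolute constants. The constants implied by $O(\cdot)$ may depend on $\tau$, but on nothing else.

\subsection{The potential}
The function $h_0(x)=3^{-3/4}(1+i\sqrt2\cos2\pi x)$ has no zeros, and
\[ \int_0^1h_0^2=0,\qquad\int_0^1h_0^{-2}=1 . \]
Since $h_0$ and $h_0^{-3}$ are linearly independent, we can add to $h_0$ a combination of two functions in $C_c^\infty(0,1)$ and apply the inverse function theorem. This gives zero-free functions $h_u$, holomorphic in $u$ for $|u|<u_0$ and equal to $h_0$ near $x=0$ and $x=1$, with
\[ \int_0^1h_u^2=u,\qquad\int_0^1h_u^{-2}=1 . \]
The functions $y_\pm=h_u\exp(\pm ik\int_0^xh_u^{-2})$ solve $y''=Q_uy$, where $Q_u=h_u''/h_u-k^2h_u^{-4}$. Their Wronskian is $-2ik$. Their Cauchy data are $Y_\pm$ at $0$ and $e^{\pm ik}Y_\pm$ at $1$, where the vectors $Y_\pm$ {\em do not depend on $u$}. From now on Cauchy data at the integers are written in the basis $Y_+,Y_-$. The {\em slope} of a vector is its second coordinate divided by its first.

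Fix $\chi\in C_c^\infty(0,1)$ with integral $1$, and put $W_u=-2ik\chi y_+^{-2}$. Let $A(u,v,\lambda)$ be the transfer matrix over $[0,1]$ of $-y''+(Q_u+vW_u)y=\lambda y$. It has determinant $1$, and $A(u,0,0)=\mathrm{diag}(e^{ik},e^{-ik})$. Variation of constants gives
\begin{equation}\label{cell}
\log\frac{A_{11}}{A_{22}}(u,0,\lambda)=2ik+\frac{i\lambda u}{k}+O(\lambda^2),\qquad
\partial_vA_{21}(u,0,0)=e^{-ik}.
\end{equation}

For $\Re z>0$ let
\[ s(z)=z^{1+i\tau}\sin(\log z). \]
The derivative $s'$ is bounded in this half-plane. Choose $\varepsilon=\varepsilon(\tau)>0$ so that $u(z)=\varepsilon s'(z)$ satisfies $|u(z)|\le u_0/2$. We rescale the spectral parameter by
\[ \lambda=-ikr\xi/\varepsilon,\qquad|\xi|<2 , \]
so that $i\lambda u(z)/k=r\xi s'(z)$.

Let $H_j$ be the space of holomorphic functions on $\{\Re z>0\}\times\{|\xi|<2\}$ with finite norm $\sup|f|e^{-j\kappa|\Im z|}$. Then $H_jH_l\subset H_{j+l}$, and the shift $Sf(z,\xi)=f(z+1,\xi)$ is a contraction on each $H_j$. A {\em control} is an element $g\in H_1$ which is independent of $\xi$. With $\omega=e^{-2i-\delta}$, we define
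\begin{equation}\label{pot}
V(n+x)=Q_{u(n)}(x)+\omega^ng(n)W_{u(n)}(x),\qquad0\le x\le1,\quad n\ge1 .
\end{equation}
This is smooth, because it agrees with the periodic function $Q_0$ near the integers.

On $[0,1]$ put $V=y''/y$, where $y$ has no zeros in $(0,1]$, equals $x$ near $0$, and equals $y_+(x-1)$ (with $u=0$) near $1$. Such a $y$, depending smoothly on $k$, is obtained by interpolating logarithms with a fixed cutoff. The Dirichlet solution then has slope $d(\xi)=O(r)$ at $x=1$, with $d(0)=0$.

For part (a), let $N$ be the nearest integer to $e^{\pi j}$ for a large integer $j$, so that $s(N)=O(1)$. We use (\ref{pot}) only on $[1,N]$, and put $\ell=N+1$. On $[N,\ell]$ we put $V=y''/y$ in the same way, with $y=y_+(x-N)$ near $N$ and $y=\ell-x$ near $\ell$. The solution vanishing at $\ell$ has slope $\tilde d(\xi)=O(r)$ at $N$, with $\tilde d(0)=0$. It remains to choose $g$.

\subsection{Reduction to a triangular system}
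\begin{lemma}\label{l:shift}
Fix $j\ge0$ and $\gamma\ne1$ with $|\gamma|=1$. For small $\kappa$, the operator $I-\gamma S$ is invertible on $H_j$, and the inverse is bounded independently of $\kappa$.
\end{lemma}
\pf The operator
\[ J_cf(z)=\frac12\int_\Rr\frac{c^{1/2+it}f(z+\frac12+it)}{\cosh\pi t}\,dt \]
is bounded on $H_j$ and holomorphic in $c$ for $|\arg c|<\pi-j\kappa$. For $0<c<1$, moving the contour to the right gives $J_c=-\sum_{n\ge1}(-cS)^n$. So $I-J_c$ is the inverse of $I+cS$, and this identity continues analytically to $c=-\gamma$. \epf

We first diagonalize $A^0=A(u(z),0,\lambda)$ exactly. We seek
\[ P=\begin{pmatrix}1&p_2\\p_1&1\end{pmatrix}\qquad\mbox{with}\qquad A^0P=(SP)\,\mathrm{diag}(\mu_1,\mu_2). \]
The first column requires $\mu_1=A^0_{11}+A^0_{12}p_1$ and $A^0_{21}+A^0_{22}p_1=\mu_1Sp_1$. Thus $(I-e^{2i}S)p_1$ must equal a polynomial in $p_1$ and $Sp_1$ whose coefficients are $O(r)$ in $H_0$. Lemma \ref{l:shift} and the contraction principle give a solution $p_1=O(r)$ in $H_0$, vanishing at $\xi=0$. The second column is treated likewise. Hence $\mu_l=A^0_{ll}+O(r^2)$, and by (\ref{cell})
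\[ \varphi:=\log(\mu_1/\mu_2)-2ik=r\xi s'+O(r^2). \]

Let $\tilde\varphi(z)=\int_1^z\varphi$. For $\Re z>1/2$ define
\[ \Phi(z,\xi)=\frac\pi2\int_\Rr\frac{\tilde\varphi(z-\frac12+it,\xi)}{\cosh^2\pi t}\,dt-\Phi_0(\xi), \]
with $\Phi_0$ chosen so that $\Phi(1,\xi)=0$. Taking the residue of $\tilde\varphi(z+\sigma)\pi^2/\sin^2\pi\sigma$ at $\sigma=0$ shows that $S\Phi-\Phi=\varphi$. The kernel has mass one and $\varphi=O(r)$, so $\Phi=\tilde\varphi+O(r)$.

Next expand
\[ (SP)^{-1}A(u(z),v,\lambda)P=\sum_{l\ge0}v^lB_l . \]
Here $B_0=\mathrm{diag}(\mu_1,\mu_2)$, and $B_l=O(1)$ in $H_0$ by Cauchy's estimate. By (\ref{cell}), $(B_1)_{21}=\mu_2c$ with $c=1+O(r)$. Let $B$ be the matrix whose only nonzero entry is $B_{21}=\mu_2c$. Put $\Psi=\Phi+\log c$ and $E=e^\Psi$. We have shown that
\begin{equation}\label{phase}
\Phi,\ \Psi=r\xi s(z)+O(r+r^2|z|)\qquad(\Re z>\tfrac12,\ |\xi|<2).
\end{equation}

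\begin{lemma}\label{l:nf}
There is $c_1=c_1(\tau)>0$ such that, for controls with $\|g\|\le c_1r$, there are matrices $G_n=I+O(\|g\|e^{-\delta n})$, holomorphic in $|\xi|<2$, satisfying
\[ \Big(\sum_lv_n^lB_l(n)\Big)G_n=G_{n+1}\big(B_0(n)+v_nB(n)\big),\qquad v_n=\omega^ng(n). \]
The map $g\mapsto G_1$ has Lipschitz constant $O(1)$ for the supremum norm in $\xi$.
\end{lemma}
\pf We try $G_n=\sum_{j\ge0}\omega^{jn}X_j(n)$, with $X_0=I$ and with the entries of $X_j$ in $H_j$. It is enough to solve
\[ B_0X_j-\omega^j(SX_j)B_0=\omega^{j-1}g\,(SX_{j-1})B-\sum_{l=1}^jg^lB_lX_{j-l},\qquad j\ge1 . \]
On the entry $(l,l')$, the left side acts as $\mu_l(I-\omega^j(\mu_{l'}/\mu_l)S)$, and
\[ \omega^j\mu_{l'}/\mu_l=e^{2i(l-l'-j)}e^{-j\delta}(1+O(r)). \]
There is $J=J(\tau)\ge2$ such that this has modulus at most $e^{-r}$ for $j\ge J$. For those $j$ the Neumann series gives an inverse of norm $O(1/r)$. For $j<J$, Lemma \ref{l:shift} gives an inverse of norm $O(1)$ unless $e^{2i(l-l'-j)}=1$. As $\pi$ is irrational, the only exception is the entry $(2,1)$ with $j=1$. For that entry the right side is zero by the choice of $B$, and we take $(X_1)_{21}=0$.

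Thus $X_j$ is a homogeneous polynomial of degree $j$ in $g$. For some $C=O(1)$, the numbers $x_j=\|X_j\|/\|g\|^j$ satisfy $x_1\le C$ and $x_j\le(C/r)\sum_{l<j}x_l$. Induction gives $x_j=O((1+C/r)^{j-1})$. The series therefore converges, with the stated bound, on a ball $\|g\|<2c_1r$. On this ball $G_1-I$ is holomorphic in $g$ and is $O(r)$, so Cauchy's estimate gives the Lipschitz bound. \epf

Write the Cauchy data of the Dirichlet solution at $x=n$ as
\begin{equation}\label{data} t_nP(n)G_n\,(1,f_n)^T . \end{equation}
Then $t_{n+1}=\mu_1(n)t_n$ and $f_{n+1}=(\mu_2/\mu_1)(n)\,(f_n+v_nc(n))$. The initial value $f_1=f_1[g]$ is the slope of $(P(1)G_1)^{-1}(1,d)^T$. It is $O(r)$ on $|\xi|<2$, and has Lipschitz constant $O(1)$ in $g$. Put $\Pi_n=\exp(2ikn+\Phi(n))$. Since $\omega e^{2ik}=e^{-3\delta}$,
\begin{equation}\label{sum}
\Pi_nf_n=e^{2ik}f_1[g]+\sum_{j=1}^{n-1}e^{-3\delta j}g(j)E(j,\xi).
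\end{equation}
Let $\xi_0=1/4000$, so that $r\xi_0=\delta/4$. For $|\xi|\le\xi_0$, (\ref{phase}) gives
\begin{equation}\label{small} |\Phi(n,\xi)|,\ |\Psi(n,\xi)|\le\delta n/3+1 . \end{equation}
On this smaller disc we may therefore define
\[ Tg(\xi)=\sum_{j\ge1}e^{-3\delta j}g(j)E(j,\xi). \]

\subsection{Approximate surjectivity of $T$}
For $|\sigma|\ge1$ put $\xi_\sigma=\bar\sigma/|\sigma|$ and
\[ e_\sigma(\xi)=e^{\sigma\xi-|\sigma|}=e^{\sigma(\xi-\xi_\sigma)} . \]
Let $\Bb$ be the Banach space of functions $f=\int_{|\sigma|\ge1}e_\sigma\,d\nu(\sigma)$ on $|\xi|\le1$, where $\nu$ is a finite complex measure. The norm is the infimum of the total variation of $\nu$. It dominates the supremum norm, and elements of $\Bb$ are determined by their values on $|\xi|\le\xi_0$.

By Cauchy's formula in $\sigma$, the map $\sigma\mapsto e^{\sigma\xi}$ is entire with values in $\Bb$. So every $f\in\Bb$ is a limit of finite sums $\sum c_je_{\sigma_j}$ with $\sum|c_j|\le2\|f\|_\Bb$. Also $\|e^{\sigma\xi}\|_\Bb\le e^{|\sigma|+1}$ for all $\sigma\in\Cc$, by the maximum principle when $|\sigma|<1$.

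\begin{lemma}\label{l:B}
Let $F$ be bounded and holomorphic in $|\xi|<2$. Then $\|F\|_\Bb\le C_0\|F\|_\infty$. If $\|F\|_\infty$ is less than a suitable absolute constant, then for all $|\sigma|\ge1$
\[ \big\|e_\sigma\exp\big(|\sigma|(\xi-\xi_\sigma)^2F\big)-e_\sigma\big\|_\Bb\le C_0\|F\|_\infty . \]
\end{lemma}
\pf We use
\[ (\xi-\xi')^je^{\sigma(\xi-\xi')}=\frac{j!}{2\pi i}\oint_{|\sigma'-\sigma|=R}\frac{e^{\sigma'(\xi-\xi')}}{(\sigma'-\sigma)^{j+1}}\,d\sigma' . \]
With $\xi'=0$ and $R=j\ge1$, this shows that multiplication by $\xi^j$ has norm at most $e\,j!\,(e/j)^j\le e^2\sqrt j$ on $\Bb$. Hence multiplication by $F$ has norm at most $C_0\|F\|_\infty$. Since $1\in\Bb$, the first claim follows.

Now take $\xi'=\xi_\sigma$. On the circle of integration,
\[ 2|\sigma|\big(|\sigma'|-\Re(\sigma'\xi_\sigma)\big)=R^2-(|\sigma'|-|\sigma|)^2\le R^2 . \]
Replacing $j$ by $2j$ and taking $R^2=2j|\sigma|$ gives $\|(\xi-\xi_\sigma)^{2j}e_\sigma\|_\Bb\le e(2ej/|\sigma|)^j$. The $j$th term of the exponential series therefore has norm at most $e(2e^2C_0\|F\|_\infty)^j$. Sum over $j\ge1$. \epf

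\begin{lemma}\label{l:atom}
If $\tau$ is large and $r$ is small, then for every $|\sigma|\ge1$ there is a control $g_\sigma$ with $\|g_\sigma\|\le\kappa$, such that $Tg_\sigma$ extends to an element of $\Bb$ and $\|Tg_\sigma-e_\sigma\|_\Bb\le1/10$.
\end{lemma}
\pf We find a complex point $\zeta$ at which $E(\zeta,\cdot)$ is nearly a multiple of $e_\sigma$, and then recover $E(\zeta,\cdot)$ from the values $E(j,\cdot)$ by interpolation.

{\em Choice of $\zeta$.} On $[e^{\pi j},e^{\pi(j+1/2)}]$ the function $|s(x)|$ increases from $0$ to $e^{\pi(j+1/2)}$. Take the least $j$ for which this maximum is at least $|\sigma|/r$. We obtain a real $x$ with
\begin{equation}\label{x}
r|s(x)|=|\sigma|,\qquad|\sigma|\le rx\le e^\pi|\sigma|,\qquad|\sin\log x|\ge e^{-\pi}.
\end{equation}
Write $\sigma=rs(x)e^{i\vartheta}$ with $|\vartheta|\le\pi$. For $z=xe^{\nu/(1+i\tau)}$ with $|\nu|\le4$, (\ref{phase}), (\ref{x}) and Cauchy's estimate in $\xi$ give
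\[ \big|\sigma^{-1}\partial_\xi\Psi(z,\xi_\sigma)-e^{\nu-i\vartheta}\big|\le C_0/\tau+O(r). \]
We apply Rouch\'e's theorem on the circle $|\nu-i\vartheta|=\tau^{-1/2}$. It gives a point $z=\zeta$ with $\partial_\xi\Psi(\zeta,\xi_\sigma)=\sigma$. Since $\Im(i\vartheta/(1+i\tau))=\vartheta/(1+\tau^2)$, this point satisfies
\[ x/2\le\Re\zeta\le2x,\qquad|\Im\zeta|\le3\tau^{-3/2}x . \]
By (\ref{phase}), $\Psi(\zeta,\xi)$ differs from the linear function $r\xi s(\zeta)$ by $O(r|\sigma|)$ on $|\xi|<2$. Hence $\Psi(\zeta,\xi_\sigma)=|\sigma|(1+O(r))$, and
\[ \Psi(\zeta,\xi)-\Psi(\zeta,\xi_\sigma)=\sigma(\xi-\xi_\sigma)+|\sigma|(\xi-\xi_\sigma)^2F(\xi),\qquad\|F\|_\infty=O(r). \]
Put $E_*=E(\zeta,\xi_\sigma)$. Lemma \ref{l:B} gives
\begin{equation}\label{near} \|E(\zeta,\cdot)/E_*-e_\sigma\|_\Bb=O(r). \end{equation}
Moreover, for large $\tau$,
\begin{equation}\label{cost}
3\delta\Re\zeta+\kappa|\Im\zeta|\le(0.006+3\tau^{-1/4})e^\pi|\sigma|\le|\sigma|/2\le\log|E_*| .
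\end{equation}

{\em Interpolation.} Define
\[ g_\sigma(z)=\frac{e^{3\delta\zeta}}{E_*}\,\frac{\sin\kappa(z-\zeta)}{\pi(z-\zeta)} . \]
By (\ref{cost}), $\|g_\sigma\|\le\kappa$. Consider
\[ I(z,\xi)=\frac{\sin(\pi z-\kappa(z-\zeta))}{\sin\pi z}\,\frac{e^{-3\delta(z-\zeta)}E(z,\xi)}{E_*\,(z-\zeta)} \]
in the region $\mathcal D=\{\Re z>3/4,\ |\Im z|<1+\tau^{-1}\Re z\}$. Its residue at $\zeta$ is $E(\zeta,\xi)/E_*$, and its residue at an integer $j\ge1$ is $-e^{-3\delta j}g_\sigma(j)E(j,\xi)$. If $\zeta$ is an integer, the two contributions add.

Write $t=\Re z$. In the sector $|\Im z|\le t/\tau$ we have
\[ |s(z)|\le|z|e^{\tau|\arg z|}\cosh(\arg z)\le3t . \]
As $s'$ is bounded, $|\Psi|\le3r|\xi|t+O(r+r^2t)$ on $\overline{\mathcal D}$. On $\partial\mathcal D$, and on the segments of $\mathcal D$ where $t$ is half an odd integer, $|\sin\pi z|\ge e^{\pi|\Im z|}/C_0$. By (\ref{cost}) we have there
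\[ |I(z,\xi)|\le C_0\,\frac{\exp(|\Psi|-3\delta t-\kappa|\Im z|)}{|z-\zeta|} . \]
For $|\xi|\le\xi_0$ we have $|\Psi|\le\delta t+1$, so the contour can be closed at infinity. This yields
\begin{equation}\label{res}
Tg_\sigma(\xi)=\frac{E(\zeta,\xi)}{E_*}-\frac1{2\pi i}\int_{\partial\mathcal D}I(z,\xi)\,dz .
\end{equation}

We now estimate the integral on the large disc $|\xi|<2$, where $|\Psi|\le7rt+1$. The vertical side contributes at most $C_0/x\le C_0r$. On the sloping sides $\kappa|\Im z|\ge\tau^{1/4}rt$, so
\[ |I|\le C_0e^{-\tau^{1/4}rt/2}/|z-\zeta| . \]
On these sides $|z-\zeta|\ge x/4$ for $t\le x/4$, and $|z-\zeta|\ge x/(8\tau)$ for $t>x/4$. Since $rx\ge1$, they contribute at most
\[ \frac{C_0}{\tau^{1/4}rx}\Big(1+\tau e^{-\tau^{1/4}rx/8}\Big)\le C_0\tau^{-1/4}. \]
The integral is therefore holomorphic in $|\xi|<2$. By (\ref{res}), (\ref{near}) and Lemma \ref{l:B},
\[ \|Tg_\sigma-e_\sigma\|_\Bb\le C_0\tau^{-1/4}+O(r). \]
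This is at most $1/10$ if we choose first $\tau$ and then $r$. \epf

\subsection{Proof of Theorem \ref{t:block}}
For part (a), let $\tilde f$ be the slope of $P(N)^{-1}(1,\tilde d)^T$, and put $F_*=\Pi_N\tilde f$. Since $s(N)=O(1)$, (\ref{phase}) gives
\[ |\Pi_N|=\exp\big(-2\delta N+O(r+r^2N)\big)\le2\qquad\mbox{on }|\xi|<2 . \]
This is the reason for the factor $\sin\log z$ in $s$. For part (b), put $F_*=0$. In both cases $F_*=O(r)$ on $|\xi|<2$, and $F_*(0)=0$. We shall solve
\begin{equation}\label{fix} Tg=F[g]:=F_*-e^{2ik}f_1[g]\qquad(|\xi|\le\xi_0). \end{equation}
By Lemma \ref{l:B}, $F[\cdot]$ maps the ball $\|g\|\le c_1r$ into $\Bb$, with norm $O(r)$ and Lipschitz constant $O(1)$.

By Lemma \ref{l:atom} and approximation by finite sums, each $f\in\Bb$ admits a control $\Gamma(f)$ with
\[ \|\Gamma(f)\|\le2\kappa\|f\|_\Bb,\qquad\|T\Gamma(f)-f\|_\Bb\le\tfrac14\|f\|_\Bb . \]
Put $g_0=0$, $R_j=F[g_j]-Tg_j$ and $g_{j+1}=g_j+\Gamma(R_j)$. Then
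\[ \|R_{j+1}\|_\Bb\le\big(\tfrac14+O(\kappa)\big)\|R_j\|_\Bb\le\tfrac12\|R_j\|_\Bb , \]
and $\|g_j\|\le4\kappa\|R_0\|_\Bb=O(r^2)$, so the iterates stay in the ball. They converge to a solution $g$ of (\ref{fix}) with $\|g\|=O(r^2)$, uniformly in $N$. In particular $V$ is bounded uniformly in $N$.

For $|\xi|\le\xi_0$, equations (\ref{sum}), (\ref{small}) and (\ref{fix}) now give
\begin{equation}\label{fn}
f_n=\frac{F_*}{\Pi_n}-\frac1{\Pi_n}\sum_{j\ge n}e^{-3\delta j}g(j)E(j,\xi)=\frac{F_*}{\Pi_n}+O(re^{-\delta n/3}).
\end{equation}
At $\xi=0$ we have $F_*=0$ and $\mu_1=e^{ik}$, so (\ref{data}) yields (\ref{decay}).

In case (a), (\ref{fn}) gives $f_N-\tilde f\to0$ as $N\to\infty$, and also $G_N\to I$, both uniformly on $|\xi|\le\xi_0$. So the slope of the Dirichlet solution at $N$ tends uniformly to $\tilde d$. The potential on $[N,\ell]$ is a translate of a fixed one, so $y(\ell,\lambda)/y'(\ell,\lambda)\to0$ uniformly.

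In case (b), the $f_n$ are bounded. By the Schwarz lemma, $|\mu_1|\le e^{-\delta/2}$ for all $z$ if $|\xi|$ is small enough. The required decay follows from (\ref{data}). \epf

\section{Examples}
Throughout this section $\mathcal{M}y=-y''+qy$ on $[0,\infty)$. The operator $M$ has a Dirichlet condition at $0$, the operators $L_n$ have a Neumann condition at $0$, and all truncations have Dirichlet conditions at $b_n$. A bounded $q$ is in Case I, and it satisfies the assumptions of Section 2 with $\eta=\alpha=0$.

\begin{theorem}\label{t:sharp}
Each of the following occurs for some bounded $q\in C^\infty[0,\infty)$ with $0\notin\sigma_e(M)$ and, in (2) and (3), some sequence $b_n\nearrow\infty$.
\begin{description}
\item[(1)] Every point of a disc centred at $0$ is an eigenvalue of $M$.
\item[(2)] The point $0$ is an isolated, algebraically simple eigenvalue of $M$, but a fixed disc centred at $0$ contains no eigenvalue of $M_n$ for any large $n$.
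\item[(3)] The point $0$ lies in $\rho(M)$ and is a limit of eigenvalues of the $M_n$, but a fixed disc centred at $0$ contains no eigenvalue of $L_n$ for any large $n$.
\end{description}
\end{theorem}
Thus neither (a) nor (d) of Theorem \ref{t:main} extends to the other components. We prove the three statements in the examples below, using a standard fact about exponential dichotomies.

\begin{lemma}\label{l:dich}
Let $q$ be bounded, and let $X$ be the Cauchy data of a nonzero solution of $y''=qy$. Suppose that, for some $c,\gamma>0$ and all $x'\ge x$, the ratio $|X(x')|/|X(x)|$ is at least $ce^{\gamma(x'-x)}$; or else that it is always at most $c^{-1}e^{-\gamma(x'-x)}$. Then there is an independent solution with data $Z$ satisfying $|Z|\le C/|X|$. The realization whose boundary condition is satisfied by the growing one of these two solutions is invertible. Every realization with one boundary condition at $0$ is Fredholm of index zero.
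\end{lemma}
\pf Write the equation as $X'=\mathcal AX$, and put $X^\perp=(-\overline{X_2},\overline{X_1})/|X|^2$. Since $\det(X,X^\perp)=1$ and $\mathcal A$ has trace zero, $(X^\perp)'-\mathcal AX^\perp=\varkappa X$ with $|\varkappa|\le C|X|^{-2}$. Take
\[ Z=X^\perp+X\int_x^\infty\varkappa\qquad\mbox{or}\qquad Z=X^\perp-X\int_0^x\varkappa \]
in the two cases respectively. The Green's function formed from the two solutions is $O(e^{-\gamma|x-t|})$, which gives invertibility. The maximal operator is then surjective with one-dimensional kernel, and the last claim follows. \epf

\noindent{\bf Example 1}\ \ Take for $q$ the potential of Theorem \ref{t:block}(b). Every $\lambda$ with $|\lambda|\le\rho$ is an eigenvalue of $M$, and $0\notin\sigma_e(M)$ by (\ref{decay}) and Lemma \ref{l:dich}. This proves (1).
\medskip

\noindent{\bf Example 2}\ \ We join reflected copies of the blocks of Theorem \ref{t:block}(a). Let $b_0=0$, and let $X_0=(y_0,y_0')$ have the value $(0,1)$ at $0$. Suppose that $q$ has been defined on $[0,b_{n-1}]$, together with a nonzero solution $y_{n-1}(x,\lambda)$ which vanishes at $b_{n-1}$ and is holomorphic in $\lambda$. Choose a block $V_n$ of length $\ell_n$ and tolerance $\epsilon_n$, with $e^{\delta\ell_n/2}\ge4C^2$ and $\ell_n\ge1$. Put
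\[ b_n=b_{n-1}+\ell_n,\qquad q(x)=V_n(b_n-x)\quad\mbox{on }[b_{n-1},b_n]. \]
For $|\lambda|\le\rho$, let $y_n$ be the solution on $[0,b_n]$ with $y_n(b_n)=0$ and $y_n'(b_{n-1})=y_{n-1}'(b_{n-1})$. Write $X_n=(y_n,y_n')$. At $b_{n-1}$ we have $|X_n-X_{n-1}|\le\epsilon_n|X_{n-1}|$. The potential on $[0,b_{n-1}]$ is already fixed, so we can choose $\epsilon_n$ so small that
\[ |X_n-X_{n-1}|\le4^{-n}|X_{n-1}|\qquad(0\le x\le b_{n-1},\ |\lambda|\le\rho). \]
Then $y_n$ converges to a solution $y_\infty$, locally uniformly in $x$ and uniformly in $|\lambda|\le\rho$. Its data satisfy $\frac12\le|X_\infty|/|X_n|\le2$ on $[0,b_n]$.

By (\ref{decay}), for $x\le x'$ in a single block,
\[ |X_\infty(x',0)|\ge(4C^2)^{-1}e^{\delta(x'-x)}|X_\infty(x,0)| . \]
By the choice of $\ell_n$, the same holds for all $x\le x'$ with $(4C^2)^{-2}e^{\delta(x'-x)/2}$ as the factor. Lemma \ref{l:dich} now gives an exponentially decaying solution $\psi$ at $\lambda=0$, independent of $y_\infty(\cdot,0)$.

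Choose $x_0\in(0,b_1)$ at which neither $\psi$ nor $y_\infty(\cdot,0)$ vanishes. On $[0,x_0]$ replace $q$ by $y''/y$, where $y$ is smooth, has no zeros in $(0,x_0]$, equals $x$ near $0$, and equals $\psi$ near $x_0$. We keep all the solutions unchanged on $[x_0,\infty)$ and continue them to $[0,x_0]$ with the new potential. The convergence $y_n\to y_\infty$ and the hypotheses of Lemma \ref{l:dich} are unaffected.

Now $\psi$ is an eigenfunction of $M$. By a small compactly supported change of $y$ we arrange that $\int_0^\infty\psi^2\ne0$. The operator $M$ is Fredholm of index zero, and its range is annihilated by $f\mapsto\int f\psi$. Hence $L^2$ is the direct sum of the kernel and the range of $M$. So $0$ is an isolated and algebraically simple eigenvalue.

On the other hand, the eigenvalues of $M_n$ in $|\lambda|<\rho$ are the zeros of $y_n(0,\lambda)$. These functions converge uniformly to $y_\infty(0,\lambda)$. Since $y_\infty(\cdot,0)$ is independent of $\psi$, we have $y_\infty(0,0)\ne0$. This proves (2).
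\medskip

\noindent{\bf Example 3}\ \ Proceed as in Example 2, but let $y$ equal $y_\infty(\cdot,0)$ near $x_0$. Then $y_\infty(0,0)=0$ and $y_\infty'(0,0)=1$, so $0\in\rho(M)$ by Lemma \ref{l:dich}. By (\ref{lag}),
\[ \partial_\lambda y_\infty(0,0)=[\partial_\lambda y_\infty,y_\infty](x_0)\big|_{\lambda=0}-\int_0^{x_0}y^2 . \]
The first term on the right does not depend on the choice of $y$, so we can make the right side nonzero. By Hurwitz's theorem, $y_n(0,\cdot)$ then has a zero tending to $0$, and this is an eigenvalue of $M_n$. The functions $y_n'(0,\cdot)$, whose zeros are the eigenvalues of $L_n$, are eventually zero-free on a fixed disc about $0$. The test of \cite{BM} would therefore accept a spurious eigenvalue. This proves (3), and completes the proof of Theorem \ref{t:sharp}. \epf

\end{document}
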